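\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\G}{\mathbb G}
\newcommand{\Z}{\mathbb Z}
\newcommand{\mm}{\mathfrak m}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\bv}{\mathbf v}
\newcommand{\bxi}{\boldsymbol\xi}
\newcommand{\ch}[1]{\langle #1\rangle}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title[Decoupling and the ABJM index]{Decoupling and maximal supersymmetry\\ of the ABJM superconformal index}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove, for every $N$, that the superconformal index of the $U(N)_1\times U(N)_{-1}$ ABJM theory equals that of the $U(N)$ ADHM theory. We also prove that the indices for $U(N)_1\times U(N)_{-1}$, $U(N)_2\times U(N)_{-2}$ and $U(N+1)_2\times U(N)_{-2}$ are symmetric in their four fugacities, as predicted by the enhancement of supersymmetry to $\mathcal N=8$. The proofs use the decoupling of basic hypergeometric sum-integrals to construct an action of the modular group on a space of formal power series, where the indices appear as traces.
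\end{abstract}

\maketitle

\section{Introduction}

A stack of $N$ M2-branes should be described by a three-dimensional conformal field theory with $\mathcal N=8$ supersymmetry. For general $N$, no known Lagrangian displays all of this symmetry. Aharony, Bergman, Jafferis and Maldacena \cite{abjm} proposed a Chern--Simons theory with gauge group $U(N)_k\times U(N)_{-k}$. It has $\mathcal N=6$, and they predicted that this is enhanced to $\mathcal N=8$ when $k=1,2$. A third family with the same expected property is $U(N+1)_2\times U(N)_{-2}$ \cite{abj,bk2}. For $k=1$ there is also a quite different candidate, the ADHM theory, which is $\mathcal N=4$ Yang--Mills theory for $U(N)$ with one adjoint and one fundamental hypermultiplet.

The superconformal index \cite{iy,ki} turns these predictions into identities for basic hypergeometric integrals over the group $\G=\mathbb T\times\Z$. We write its elements as $x=(z,m)$, call $m$ the \emph{flux}, and put
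$$\int dx=\sum_{m\in\Z}\oint\frac{dz}{2\pi\mathrm iz},\qquad
[x]=\frac{(q^{1+|m|/2}/z)_\infty}{(q^{|m|/2}z)_\infty},\qquad cx=(cz,m),$$
where $(z)_\infty=\prod_{j\geq0}(1-zq^j)$. For a tuple $\bx$ with entries $x_i=(z_i,m_i)$, let
$$\Delta(\bx)=\prod_{i<j}\left(q^{(m_i-m_j)/2}+q^{(m_j-m_i)/2}-\frac{z_i}{z_j}-\frac{z_j}{z_i}\right).$$
Take $0<|t_1|,\dots,|t_4|<1$ and $q=t_1t_2t_3t_4$. For $k\neq0$ and $\epsilon\in\{0,1\}$, the index of the $U(N+\epsilon)_k\times U(N)_{-k}$ theory is
\begin{multline}\label{abjm}
I^{(k)}_{N,\epsilon}=\frac1{(N+\epsilon)!\,N!}\int_{\G^{N+\epsilon}}\int_{\G^N}\Delta(\bx)\Delta(\by)\prod_iz_i^{km_i}\prod_jw_j^{-kn_j}\\
\times\prod_{i,j}q^{|m_i-n_j|/2}\left[\frac{t_1x_i}{y_j}\right]\left[\frac{t_2x_i}{y_j}\right]\left[\frac{t_3y_j}{x_i}\right]\left[\frac{t_4y_j}{x_i}\right]d\by\,d\bx,
\end{multline}
where $y_j=(w_j,n_j)$. No fugacity is missing, since a factor $c^{m_1+m_2+\cdots}$ can be absorbed by rescaling the $z_i$. The ADHM index is
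\begin{multline}\label{adhm}
I_N^{\mathrm{ADHM}}=\frac1{N!}\int_{\G^N}\Delta(\bx)\prod_{i,j}q^{|m_i-m_j|/4}\left[\frac{t_1x_i}{x_j}\right]\left[\frac{t_3x_i}{x_j}\right]\left[\frac{t_2t_4x_i}{x_j}\right]\\
\times\prod_it_4^{\max(m_i,0)}t_2^{\max(-m_i,0)}\big[\sqrt{t_1t_3}\,x_i\big]\big[\sqrt{t_1t_3}/x_i\big]\,d\bx.
\end{multline}
The index of an $\mathcal N=8$ theory is a virtual character of $SU(4)$. The predictions are therefore that, for all $N$,
\begin{gather}
I^{(1)}_{N,0}=I_N^{\mathrm{ADHM}},\label{c1}\\
I^{(1)}_{N,0},\ I^{(2)}_{N,0}\ \text{and}\ I^{(2)}_{N,1}\ \text{are symmetric in}\ t_1,t_2,t_3,t_4.\label{c2}
\end{gather}
Our aim is to prove both statements, see Theorems \ref{t1} and \ref{t2}.

There is a good deal of earlier evidence. Bashkirov and Kapustin \cite{bk1,bk2} identified the monopole operators responsible for the additional symmetry. The identity \eqref{c1} has been tested by series expansion at low rank and in the large $N$ limit, see \cite{gklp} and, for the fully flavoured conjectures, \cite{hno}. Its analogue for the round three-sphere, where the integrand is elementary, was proved in \cite{kwy} by means of the Cauchy determinant. We are not aware of a previous proof of \eqref{c1} or \eqref{c2} for general $N$.

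We start from the \emph{decoupling phenomenon} studied by Rosengren \cite{ro}. For certain beta integrals over $\G$, inserting a function of $zq^{m/2}$ times a function of $zq^{-m/2}$ produces a product of two independent functionals. We need a version with finitely many such products. It is useful here because $\Delta$ is, up to a monomial, a Vandermonde determinant in the $z_iq^{m_i/2}$ times one in the $z_iq^{-m_i/2}$. Decoupling then gives the index identities for the dualities of Aharony \cite{ah} and Giveon--Kutasov \cite{gk}. This step is essentially known \cite{hkp,hyy,ksv}, but we include a proof since we need arbitrary background fluxes and exact signs.

From these identities we build operators $S$ and $T$ that generate an action of $\mathrm{SL}(2,\Z)$. Much of the formal structure comes from earlier work. The kernel of $S$ is the index of the duality wall of Gaiotto and Witten \cite{gw}. Its elliptic and hyperbolic versions were treated by iterating dualities of Aharony type in \cite{bhps,chmps}, and this has recently been applied to mirror symmetry of circular quivers \cite{chm}. For the round sphere, see \cite{as}. In these physical derivations, $S^2$ is a singular integral that is interpreted as a delta function. Rigorous relatives include Rains' interpolation kernel \cite{ra} and the hyperbolic Ruijsenaars wave functions \cite{bdkk,dk,hr}. Our recursion for $S$ is modelled on \cite{hr}, and the proof of its symmetry on \cite{bdkk}.

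The main new point is that $S$ is an invertible operator on a space of formal power series, on which the indices are traces of compact operators. This rests on a cancellation (Lemma \ref{cont}) and on a rigidity property of the decoupled variables (Lemma \ref{comm}). Then \eqref{c1} is a conjugation, and the level two cases of \eqref{c2} come from a relation in the modular group.

We treat decoupling in \S\ref{ds}, construct the modular group action in \S\ref{ms}, and apply it to the indices in \S\ref{is}.

Some further notation will be used throughout. We fix $q^{1/2}$ and let $(z)_k=(z)_\infty/(zq^k)_\infty$. The group $\G_{\mathbb C}=\mathbb C^\ast\times\Z$ is written multiplicatively, with $c\in\mathbb C^\ast$ identified with $(c,0)$. For $x=(z,m)$ and $y=(w,n)$, let
$$x_\pm=zq^{\pm m/2},\qquad |x|=|z|,\qquad \ch{x,y}=z^nw^m,\qquad g(x)=(-z)^m,$$
\begin{equation}\label{gam}
\Gamma(x)=\frac{(q/x_+)_\infty}{(x_-)_\infty}=(-q^{1/2}/z)^{\max(m,0)}[x].
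\end{equation}
For $c\in\mathbb C^\ast$ we also write
\begin{equation}\label{hyp}
H_c(x)=(q^{1/2}/c)^{|m|}[cx][c/x]=g(x)\Gamma(cx)\Gamma(c/x)=\ch{q^{-1/2}c,x}\frac{\Gamma(cx)}{\Gamma(qx/c)}.
\end{equation}
In $g$, $H_c$ and $\ch{\cdot,\cdot}$, boldface arguments indicate products. For example, $H_c(\bx/\by)=\prod_{i,j}H_c(x_i/y_j)$. One checks directly that
\begin{gather}
g(xy)=g(x)g(y)\ch{x,y},\quad g(1/x)=g(x),\quad \prod_{1\leq i<j\leq n}g(x_i/x_j)=\frac{g(\bx)^n}{g(x_1\dotsm x_n)},\label{gid}\\
\Gamma(q^{1/2}x)\Gamma(q^{1/2}/x)=\Delta(x,1)\Gamma(x)\Gamma(1/x)=1/g(x).\label{refl}
\end{gather}

\section{Decoupled integrals}\label{ds}

\subsection{One variable}

Fix $\ba,\bb\in\G_{\mathbb C}^F$ and $y\in\G_{\mathbb C}$, with generic continuous components. Let $A=\prod_ha_h$, $B=\prod_hb_h$ and $\tilde y=yA/B$. For polynomials $\phi$ and $\psi$, consider
$$\mathbf L(\phi,\psi)=\int\phi(x_+)\psi(x_-)\rho(x)\,dx,\qquad
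\rho(x)=\ch{y,x}\prod_{h=1}^F\frac{\Gamma(x/a_h)}{\Gamma(q^{1/2}x/b_h)}.$$
For each flux, the contour has the poles of the numerator outside and the zeroes of the denominator inside.

We claim that $\mathbf L$ continues meromorphically to all values of the continuous parameters. Monomials in $x_\pm$ only shift $y$, so we may take $\phi=\psi=1$. Write $y=(w,n)$. For $m\ll0$, the weight $\rho$ is $\ch{y,x}$ times a convergent power series in $q^{-m/2}z$ and $q^{-m/2}/z$. The $m$th term of $\mathbf L$ thus has the form $w^m\sum_{j\geq0}c_jq^{-jm/2}$. Summing the geometric series in $m$, first for $|w|>1$, gives a meromorphic function. By \eqref{gam}, the terms with $m\gg0$ behave in the same way, with initial condition $|q^{F/2}\tilde y|<1$. The remaining terms are finitely many meromorphic contour integrals.

\begin{proposition}\label{dec}
As meromorphic functions,
$$\mathbf L(\phi,\psi)=\sum_{f=1}^F\rho_f\,\mathbf J_f^+(\phi)\,\mathbf J_f^-(\psi),\qquad
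\rho_f=\ch{y,a_f}\frac{\prod_{h\neq f}\Gamma(a_f/a_h)}{\prod_h\Gamma(q^{1/2}a_f/b_h)},$$
where, with $\lambda_+=1/y_+$ and $\lambda_-=q^{F/2}\tilde y_-$,
$$\mathbf J_f^\pm(\phi)=\sum_{k=0}^\infty\phi(a_{f\pm}q^{-k})\,\lambda_\pm^k\prod_{h=1}^F\frac{(q^{1/2}b_{h\pm}/a_{f\pm})_k}{(qa_{h\pm}/a_{f\pm})_k}.$$
\end{proposition}

\begin{proof}
The series $\mathbf J_f^\pm$ are combinations of ${}_F\phi_{F-1}$-series, so they continue meromorphically. We may therefore assume that $\lambda_\pm$ are small, and that $\phi$ and $\psi$ are monomials. Replacing $z$ by $z/q$ multiplies the integrand by a rational function with value $\lambda_+\lambda_-q^{-\deg\phi-\deg\psi}$ at infinity. Hence each contour can be expanded to infinity.

The poles of $\Gamma$ are the points $e_{kl}$, $k,l\geq0$, with $(e_{kl})_+=q^{-k}$ and $(e_{kl})_-=q^{-l}$. We have
$$\Gamma(xe_{kl})=\frac{q^{l(l+1)/2}\,\Gamma(x)}{(-x_-)^l(q/x_+)_k(q/x_-)_l},\qquad \ch{y,e_{kl}}=y_+^{-k}y_-^l,$$
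and $(1-z)\Gamma(z)\to1$ as $z\to1$. Thus the pole $x=a_fe_{kl}$ contributes $\rho_f$ times the $k$th term of $\mathbf J_f^+$ times the $l$th term of $\mathbf J_f^-$. The resulting double series converges absolutely.
\end{proof}

\subsection{Several variables}

We turn to the integrals
$$Z_n(\ba,\bb;y)=\frac1{n!}\int\Delta(\bx)\prod_{i=1}^n\rho(x_i)\,d\bx.$$
Since
$$\Delta(\bx)=(-1)^{\binom n2}\prod_iz_i^{1-n}\prod_{i<j}(x_{i+}-x_{j+})(x_{i-}-x_{j-}),$$
Andr\'eief's identity expresses $Z_n$ as $(-1)^{\binom n2}\det_{0\leq j,k<n}\mathbf L(x^j,x^k)$, with the flux of $y$ lowered by $n-1$. This determinant gives the meromorphic continuation of $Z_n$. By Proposition \ref{dec} and the Cauchy--Binet formula,
\begin{equation}\label{fac}
Z_n=\sum_{|I|=n}c_I\,\Phi_I(\ba_+,\bb_+;\lambda_+)\,\Phi_I(\ba_-,\bb_-;\lambda_-),\qquad c_I=\Delta(\ba_I)\prod_{f\in I}\rho_f,
\end{equation}
where $I\subseteq\{1,\dots,F\}$ and, for complex parameters,
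$$\Phi_I(\ba,\bb;\lambda)=\sum_{k\in\Z_{\geq0}^I}\,\prod_{\substack{i,j\in I\\i<j}}\frac{a_iq^{-k_i}-a_jq^{-k_j}}{a_i-a_j}\prod_{i\in I}\left((q^{\frac{n-1}2}\lambda)^{k_i}\prod_{h=1}^F\frac{(q^{1/2}b_h/a_i)_{k_i}}{(qa_h/a_i)_{k_i}}\right).$$
Let $J$ be the complement of $I$ and $\tilde n=F-n$. In this notation, Kajihara's Euler transformation \cite[Thm.\ 1.1]{ka} reads
\begin{equation}\label{kaj}
\Phi_I(\ba,\bb;\lambda)=\frac{(q^{(1-\tilde n)/2}\lambda B/A)_\infty}{(q^{(1-n)/2}\lambda)_\infty}\,\Phi_J(1/\ba,1/\bb;\lambda B/A).
\end{equation}

\begin{proposition}\label{aha}
For $n+\tilde n=F$,
$$Z_n(\ba,\bb;y)=\frac{\ch{y,A}g(A)}{g(\ba)^ng(\bb)^{\tilde n}}\,\frac{\Gamma(q^{(\tilde n+1)/2}\tilde y)}{\Gamma(q^{(n+1)/2}y)}\,\frac{Z_{\tilde n}(1/\ba,1/\bb;\tilde y)}{\prod_{f,h}\Gamma(q^{1/2}a_f/b_h)}.$$
\end{proposition}

\begin{proof}
Apply \eqref{kaj} to both series in \eqref{fac}. This gives the series in the term of $Z_{\tilde n}(1/\ba,1/\bb;\tilde y)$ indexed by $J$, and the four infinite products form the quotient of gamma functions. Let $\tilde c_J$ be the coefficient of that term. By \eqref{refl},
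$$\frac{c_I}{\tilde c_J}\prod_{f,h}\Gamma(q^{1/2}a_f/b_h)=\frac{\ch{y,\ba_I}\ch{\tilde y,\ba_J}\prod_{i<j\in J}g(a_i/a_j)}{g(\ba_J/\bb)\prod_{i<j\in I}g(a_i/a_j)}.$$
By \eqref{gid}, this equals $\ch{y,A}g(A)/g(\ba)^ng(\bb)^{\tilde n}$ for every $I$.
\end{proof}

\subsection{Two special cases}

From now on $q^{1/2}=rs$, where $r$ and $s$ are small. All definitions and results have a second version with $r$ and $s$ interchanged. For $\bx\in\G^n$, let
$$W_r(\bx)=\Gamma(r^2)^n\prod_{i<j}H_{r^2}(x_i/x_j)=1/W_s(\bx).$$
We abbreviate $\frac1{n!}\int_{\G^n}\Delta(\bx)(\cdots)\,d\bx$ as $\int_n(\cdots)$.

\begin{corollary}\label{spec}
Let $u\in\G$, $\bv\in\G^\alpha$, $\bv'\in\G^\beta$, and put $\Omega=\ch{u,\bv}\ch{u,\bv'}W_s(\bv)W_r(\bv')$. The following identities hold as formal Laurent series in $r$ and $s$. If $(\alpha,n,\beta)$ is $(N,N,N-1)$ or $(N,N-1,N-2)$, then
\begin{equation}\label{s1}
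\int_n\ch{u,\bx}H_s(\bx/\bv)H_r(\bx/\bv')=\Omega\,H_\kappa(u)\int_{N-1}\frac{H_r(\bx/\bv)H_s(\bx/\bv')}{\ch{u,\bx}},
\end{equation}
where $\kappa=r$ and $\kappa=r^2$, respectively. If $\alpha=\beta=N-1$, then
\begin{equation}\label{s2}
\int_Ng(\bx)\ch{u,\bx}H_s(\bx/\bv)H_r(\bx/\bv')=\Omega\,\frac{g(\bv)g(\bv')}{g(u)}\int_{N-1}\frac{H_r(\bx/\bv)H_s(\bx/\bv')}{g(\bx)\ch{u,\bx}}.
\end{equation}
\end{corollary}

\begin{proof}
In Proposition \ref{aha}, take $\ba=(\bv/s,\bv'/r)$, $\bb=(\bv/r,\bv'/s)$ and $y=ur^{-\alpha}s^{-\beta}$. On the right, substitute $x_i\mapsto q^{1/2}/x_i$. By \eqref{hyp}, the two weights become
$$\frac{\ch{u,x}H_s(x/\bv)H_r(x/\bv')}{\ch{r,\bv}\ch{s,\bv'}},\qquad \ch{s,\bv}\ch{r,\bv'}\ch{u,q^{1/2}/x}H_r(x/\bv)H_s(x/\bv'),$$
and all contours may be taken as unit circles. Note that $\kappa=r^{1+\alpha-n}s^{1+\beta-n}$. Up to a fixed monomial in $r$ and $s$, the integrands are $O(|\kappa|^{\sum|m_i|})$ and $O(|q/\kappa|^{\sum|m_i|})$, so both sides converge and can be expanded termwise. The quotient of gamma functions is $\ch{q^{1/2}/\kappa,u}H_\kappa(u)$, and
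$$\prod_{f,h}\frac1{\Gamma(q^{1/2}a_f/b_h)}=W_s(\bv)W_r(\bv')\frac{g(\bv)^Fg(\bv')^F}{g(\prod_iv_i\prod_jv_j')}.$$
Collecting the monomials with \eqref{gid} gives \eqref{s1}.

For \eqref{s2}, let $n=N$, $\tilde n=N-1$ and $\ell=(1,L)$ with $L>0$. Append $a_0=\ell/s$ to $\ba$ and $b_0=1/r\ell$ to $\bb$, and replace $y$ by $yb_0$. By \eqref{gam}, the two weights acquire the constant factors $g(b_0)$ and $1/g(q^{-1/2}a_0)$, together with
\begin{equation}\label{extra}
(-z)^{\bar m}r^{|m-\bar m|}[sx/\ell][s/\ell x],\qquad (-z)^{-\bar m}s^{|m-\bar m|}[r\ell x][r\ell/x],
\end{equation}
respectively. Here $\bar m$ is the point of $[-L,L]$ closest to $m$. Both integrals again converge.

Now fix an order in $r,s$. Up to that order, the integrands without the factors $z_i^{\pm\bar m_i}$ have bounded degree in the $z_i$, uniformly in the $m_i$ and in $L$. For large $L$, only fluxes in a fixed finite set thus survive the contour integration. We may therefore let $L\to\infty$ termwise, and \eqref{extra} tends to $g(x)^{\pm1}$. In the prefactor, each gamma function involving $\ell$ may be replaced by the monomial in \eqref{gam}. By \eqref{gid}, all dependence on $a_0$ and $b_0$ then cancels against the constant factors above. In terms of the original $\ba$, $\bb$ and $y$, what remains of the prefactor is
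$$\frac{\ch{y,A}g(A)}{g(\ba)^{n-1}g(\bb)^{\tilde n-1}g(q^{\tilde n/2}\tilde y)\prod_{f,h}\Gamma(q^{1/2}a_f/b_h)}.$$
Simplifying as before gives \eqref{s2}.
\end{proof}

\section{An action of the modular group}\label{ms}

\subsection{Operators on formal power series}

Let $\mathcal A$ be a ring of Laurent polynomials over $\mathbb Q$, whose variables serve as continuous components of auxiliary parameters in $\G$. Let $R=\mathcal A[[r,s]]$ and $\mm=(r,s)$. The \emph{order} of a series is its lowest total degree in $r,s$.

A \emph{function} on $\G^n$ assigns to each flux vector an element of $\mathcal A[z_1^{\pm1},\dots,z_n^{\pm1}][[r,s]]$, possibly divided by a monomial in $r,s$. We require invariance under permutations of the $x_i$. A function is \emph{regular} if no negative powers of $r$ or $s$ occur, and \emph{bounded} if one monomial clears all its denominators. A \emph{kernel} is such a function of two tuples. Contour integration means taking constant terms.

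Let $V_n$ be the module of regular functions whose order tends to infinity with the fluxes. An \emph{operator} is an $R$-linear map $V_n\to V_n$; it is automatically $\mm$-adically continuous. Put $d(\bx)=\sum_{i<j}|m_i-m_j|$ and
$$d\mu(\bx)=\frac{(rs)^{d(\bx)}\Delta(\bx)}{n!}\,d\bx=\frac1{n!}\prod_{i\neq j}\big(1-q^{|m_i-m_j|/2}z_i/z_j\big)\,d\bx.$$
A regular kernel acts on $f\in V_n$ by $(Kf)(\bx)=\int K(\bx,\by)f(\by)\,d\mu(\by)$, and it is determined by this action. The function $Kf$ is regular but need not lie in $V_n$. We denote the transposed kernel by $K^\top$.

An operator $K$ is \emph{compact} if it has finite rank on each of the free $R/\mm^p$-modules $V_n/\mm^pV_n$. It then has a trace in $R$, and $\Tr(KX)=\Tr(XK)$ for every operator $X$. We call a regular kernel \emph{small} if its order tends to infinity with the fluxes of $(\bx,\by)$. Modulo $\mm^p$, such a kernel is a finite sum of products $f(\bx)f'(\by)$. It therefore defines a compact operator, with trace $\int K(\bx,\bx)\,d\mu(\bx)$.

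We write $T$, $\chi_c$ and $M_s(u)$ for multiplication by $g(\bx)$, $\ch{c,\bx}$ and $H_s(u/\bx)$. With $(z,m)^\ast=(z,-m)$, we also define
$$(U_cf)(\bx)=f(c\bx),\qquad (Cf)(\bx)=f(1/\bx),\qquad (Pf)(\bx)=f(\bx^\ast).$$

\subsection{Exchange relations}

Let
$$\omega_s(\bx)=r^{-d(\bx)}\prod_{i,j}[r^2x_i/x_j]^{1/2},$$
where the square roots have constant term $1$. Then $\omega_r\omega_s=(rs)^{-d}$ and $\omega_s/\omega_r=W_r$. For $\bx\in\G^{n+\epsilon}$ and $\by\in\G^n$, consider the kernel
\begin{equation}\label{ker}
K(\bx,\by)=\frac{\ch{u,\bx}}{\ch{u,\by}}\,\omega_s(\bx)H_s(\bx/\by)\,\omega_s(\by).
\end{equation}
We denote it by $Q_s(u)$ if $\epsilon=0$ and by $\Lambda_s(u)$ if $\epsilon=1$. Note that $Q_s(u)^\top=Q_s(1/u)$.

\begin{lemma}\label{est}
For $\epsilon\in\{0,1\}$, the kernel \eqref{ker} is regular. Its order is at least the distance from any flux $n_j$ of $\by$ to the interval $[\min m_i,\max m_i]$. Modulo $\mm^p$, its degree in each $z_i^{\pm1}$ is bounded independently of the fluxes of $\bx$ and $\by$.
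\end{lemma}

\begin{proof}
Apart from the characters, $K$ is $r^e$ times a product of powers of factors $1-c\zeta$, where $c\in\mm$ and $\zeta$ is a quotient of two variables. If $c_\nu=\#\{i:m_i>\nu\}-\#\{j:n_j>\nu\}$, then
\begin{equation}\label{exp}
e=\sum_{i,j}|m_i-n_j|-d(\bx)-d(\by)=\sum_{\nu\in\Z}c_\nu(c_\nu-\epsilon).
\end{equation}
All terms of the last sum are non-negative. They are positive when $\max m_i\leq\nu<\max n_j$ or $\min n_j\leq\nu<\min m_i$. The three claims follow.
\end{proof}

Two consequences will justify our changes in the order of integration.
\begin{enumerate}
\item[(i)] The kernels \eqref{ker} act on all bounded functions, and for a fixed flux of $\bx$ only finitely many terms contribute modulo $\mm^p$. The kernel $Q_s(u)$ also has this property in the other variable, and defines an operator.
\item[(ii)] Let $K,K'$ be kernels of the form \eqref{ker} or its version with $r$ and $s$ interchanged, and let $k\neq0$. In
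$$(K^\top T^kK')(\by,\by')=\int K(\bx,\by)g(\bx)^kK'(\bx,\by')\,d\mu(\bx),$$
only finitely many fluxes of $(\bx,\by,\by')$ contribute modulo $\mm^p$. Indeed, the factors $z_i^{km_i}$ bound the fluxes of $\bx$, and these bound the others. In particular, this kernel is small.
\end{enumerate}

In Corollary \ref{spec}, replace $u$ by $v/u$ in \eqref{s1} and by $uv$ in \eqref{s2}, and multiply by $\omega_s(\bv)\omega_r(\bv')$. Since $\omega_sW_s=\omega_r$, we obtain the following relations.

\begin{proposition}
For $u,v\in\G$, we have the kernel identities
\begin{align}
Q_s(u)\Lambda_r(v)&=H_r(u/v)\,\Lambda_r(v)Q_s(u),\label{e1}\\
\Lambda_s(u)\Lambda_r(v)&=H_{r^2}(u/v)\,\Lambda_r(v)\Lambda_s(u),\label{e2}\\
\Lambda_s(u)^\top T\Lambda_r(v)&=g(uv)^{-1}\,TQ_r(v)T^{-1}Q_s(1/u)T.\label{e3}
\end{align}
\end{proposition}

\subsection{The kernel $S$}

In the rest of \S\ref{ms}, we write $\bx=(\bx',x_N)$ and $\by=(\by',y_N)$.

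\begin{proposition}\label{sk}
There are non-zero regular kernels $S=S_N$ on $\G^N\times\G^N$, invariant under interchanging $r$ and $s$, such that $S_0=1$ and
\begin{equation}\label{rec}
S_N(\bx,\by)=\frac{\omega_r(\by)}{\omega_r(\by')}\big(\Lambda_s(y_N)S_{N-1}\big)(\bx,\by').
\end{equation}
They satisfy $S^\top=S$ and
\begin{gather}
Q_s(u)S=SM_r(u),\qquad SQ_s(1/u)=M_r(u)S,\label{eig}\\
S(\bx,c\by)=\ch{c,\bx}S(\bx,\by),\qquad S(\bx^\ast,\by^\ast)=S(\bx,1/\by)=S(1/\bx,\by).\label{hom}
\end{gather}
\end{proposition}

\begin{proof}
We use induction on $N$. Let $E_j^s$ be the right-hand side of \eqref{rec} with $y_j$ in the role of $y_N$, and let $E_j^r$ be obtained from it by interchanging $r$ and $s$. We first show that these $2N$ expressions agree. For $N=1$ both equal $\ch{x,y}$.

For $j\neq k$, expand $S_{N-1}$ in $E_j^s$ using $\Lambda_r(y_k)$, and in $E_k^r$ using $\Lambda_s(y_j)$. The quotient of the second prefactor by the first is
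$$\frac{W_r(\by)\,W_r(\by\setminus\{y_j,y_k\})}{W_r(\by\setminus y_j)\,W_r(\by\setminus y_k)}=H_{r^2}(y_j/y_k).$$
Thus \eqref{e2} gives $E_j^s=E_k^r$. When $N\geq3$, these equalities connect all the expressions. When $N=2$, the expression $E_2^s$ is a factor symmetric in $\by$ times
$$\int\ch{y_1,\xi}\ch{y_2,x_1x_2/\xi}H_s(x_1/\xi)H_s(x_2/\xi)\,d\xi,$$
and the substitution $\xi\mapsto x_1x_2/\xi$ gives the missing equality $E_1^s=E_2^s$.

By \eqref{rec} and Lemma \ref{est}, $S$ contains no negative powers of $r$. By the symmetry just proved it contains none of $s$, so it is regular. At zero fluxes its constant term is $1$. The relations \eqref{hom} follow directly from \eqref{rec}. Applying \eqref{e1} to $E_N^r$ gives the first identity in \eqref{eig}.

It remains to prove that $S^\top=S$, since the second identity in \eqref{eig} then follows by transposition. Separating $x_N$ in \eqref{ker} gives
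\begin{equation}\label{star}
S_N(\bx,\by)=\frac{\omega_s(\bx)\omega_r(\by)}{\omega_s(\bx')\omega_r(\by')}\,\ch{x_N,y_N}\big(Q_s(y_N)M_s(x_N)S_{N-1}\big)(\bx',\by').
\end{equation}
By the induction hypothesis,
$$\big(Q_r(x_N)M_r(y_N)S_{N-1}\big)^\top=S_{N-1}M_r(y_N)Q_r(1/x_N)=Q_s(y_N)M_s(x_N)S_{N-1}.$$
Hence \eqref{star} is invariant under interchanging $(\bx,s)$ with $(\by,r)$.
\end{proof}

The integrals defining $S$ do not show that it preserves $V_N$, since infinitely many fluxes of $\bx$ contribute at order zero. They only disappear after integration against a test function.

\begin{lemma}\label{cont}
The kernel $S$ defines an operator on $V_N$.
\end{lemma}

\begin{proof}
Since $S$ is regular, it suffices to prove that $Sf\in V_N$ when $f$ is a Laurent polynomial supported on one orbit of flux vectors. Below, $O(1)$ depends only on $f$ and $N$. By \eqref{hom}, $S(\bx,\by)$ is homogeneous of degree $\sum_im_i$ in the $w_j$. Thus $(Sf)(\bx)$ vanishes unless $\sum_im_i=O(1)$, which we now assume. We number the $x_i$ so that $|m_N|$ is maximal. After inverting all variables if necessary, $m_N\geq0$.

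By \eqref{rec} and the symmetry of $S$,
$$(Sf)(\bx)=\frac{\omega_r(\bx)}{\omega_r(\bx')}\,(S_{N-1}h)(\bx'),\qquad h=\Lambda_s(x_N)^\top f.$$
The first factor has order $-\sum_i(m_N-m_i)=-Nm_N+O(1)$. It is therefore enough to show that $h(\bxi)$ has order at least $(N+1)m_N-O(1)$.

Write $y_i=(w_i,n_i)$ and $\xi_j=(\zeta_j,k_j)$, and fix all fluxes. There are $N$ numbers $n_i$ but only $N-1$ numbers $k_j$, so some integer occurs more often among the former. Let $\mathcal I$ and $\mathcal J$ be the corresponding index sets, with $|\mathcal I|>|\mathcal J|$. Up to a regular factor, we must take the constant term in $\mathbf w$ of
$$(w_1\dotsm w_N)^{m_N}\,\Pi_0\Pi_1\Pi_2\Pi_3,$$
where
$$\Pi_1=\prod_{i<j\in\mathcal I}\left(\frac1{w_i}-\frac1{w_j}\right)\prod_{n_i=k_j}\frac1{1-s\zeta_j/w_i},\qquad \Pi_2=\prod_{n_i=k_j}\frac1{1-sw_i/\zeta_j}.$$
The Vandermonde product comes from $d\mu(\by)$. The factor $\Pi_0$ consists of $f$ and the rest of $d\mu(\by)$, and has degree $O(1)$. The factor $\Pi_3$ is a product of powers of factors $1-c\zeta$, where $\zeta$ is a quotient of two variables and now $c\in\mm^2$.

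By the Cauchy identity, the part of $\Pi_1$ involving $(w_i)_{i\in\mathcal I}$ is a combination of alternants in the $1/w_i$, indexed by partitions with at most $|\mathcal J|<|\mathcal I|$ parts. Every monomial of $\Pi_1$ is therefore independent of some $w_i$. Consider a contribution to the constant term which uses $\nu$ of the monomials $c\zeta$ from $\Pi_3$. Since $\Pi_2$ only raises degrees, the degree in that $w_i$ forces $\nu\geq m_N-O(1)$. The total degree in $\mathbf w$ forces $\Pi_1$ to supply at least $Nm_N-\nu-O(1)$ factors $s$. The order is thus at least
$$Nm_N-\nu+2\nu-O(1)\geq(N+1)m_N-O(1).\qedhere$$
\end{proof}

\subsection{The modular relations}

To invert $S$, we use that $M_s(u)$ decouples when $u$ has large flux.

\begin{lemma}\label{comm}
Let $X$ be an operator on $V_N$, defined over $\mathbb Q[[r,s]]$, that commutes with all $\chi_c$, all $M_s(u)$ and $Q_s(1)$. Then $X$ is a scalar.
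\end{lemma}

\begin{proof}
Let $X_{m'm}$ be the block of $X$ from the flux orbit $m$ to the flux orbit $m'$. As $X$ commutes with $\chi_c$, this block vanishes unless $\sum_im_i=\sum_im_i'$. Take $u=(\lambda,l)$, where $\lambda$ is an auxiliary variable and $l$ exceeds all the $m_i$ and $m_i'$. On both orbits, $M_s(u)$ is the same power of $r$ times
$$\exp\left(\sum_{k=1}^\infty\frac{(s^k-(q/s)^k)\,q^{kl/2}}{k(1-q^k)}\sum_{i=1}^N\big(\lambda^kx_{i+}^{-k}+\lambda^{-k}x_{i-}^k\big)\right).$$
We take logarithms and compare coefficients of $\lambda$. After inverting non-zero scalars, it follows that $X_{m'm}$ commutes with the ring $\mathcal B$ of polynomials over $\mathbb Q(q^{1/2})$ that are symmetric separately in the $1/x_{i+}$ and in the $x_{i-}$.

For generic $z_i$, the two unordered sets $\{x_{i+}\}$ and $\{x_{i-}\}$ determine $\bx$ up to order, because $x_{i+}/x_{j-}$ is a power of $q$ only if $i=j$. Thus the quotient of the $\mathbf z$-torus by the stabilizer of $m$ maps birationally onto an irreducible $N$-dimensional subvariety of $\operatorname{Spec}\mathcal B$, and different orbits give different subvarieties.

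If $m\neq m'$, some element of $\mathcal B$ consequently vanishes on $m$ but not on $m'$. Since our rings of series are domains, $X_{m'm}=0$. If $m=m'$, every invariant Laurent polynomial $f$ is a quotient of two elements of $\mathcal B$, which gives $X_{mm}f=fX_{mm}1$. Hence $X$ is multiplication by a function $\varphi$. Finally, $(\varphi(\bx)-\varphi(\by))Q_s(1)(\bx,\by)=0$, and the last factor is non-zero for all fluxes. So $\varphi$ is constant.
\end{proof}

\begin{proposition}\label{mod}
On $V_N$ we have $S^2=C$ and $(ST)^3=1$. Thus $S$ and $T$ generate an action of $\mathrm{SL}(2,\Z)$.
\end{proposition}

\begin{proof}
Clearly $C$ commutes with $T$, and $PTP=T^{-1}$. By \eqref{hom} and the symmetry of $S$,
\begin{equation}\label{easy}
PSP=SC=CS,\qquad S\chi_c=U_cS,\qquad \chi_cS=SU_{1/c}.
\end{equation}
We assume the proposition in rank $N-1$, the case of rank $0$ being trivial, and first prove that
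\begin{equation}\label{braid}
STS=T^{-1}SCT^{-1}
\end{equation}
in rank $N$. The left-hand side has the kernel $\int S(\bxi,\bx)g(\bxi)S(\bxi,\by)\,d\mu(\bxi)$. Expand the first $S$ using $\Lambda_s(x_N)$ and the second using $\Lambda_r(y_N)$. By (ii), the integral converges and may be evaluated first in $\bxi$. By \eqref{e3}, it equals
\begin{equation}\label{mid}
\frac{\omega_r(\bx)\omega_s(\by)}{\omega_r(\bx')\omega_s(\by')}\,\frac{Y(\bx',\by')}{g(x_Ny_N)},\qquad Y=STQ_r(y_N)T^{-1}Q_s(1/x_N)TS,
\end{equation}
where $Y$ acts in rank $N-1$. In that rank $STS=T^{-1}S^{-1}T^{-1}$, so \eqref{eig} gives
\begin{align*}
Y&=(STS)M_s(y_N)(STS)^{-1}M_r(x_N)(STS)\\
&=T^{-1}S^{-1}M_s(y_N)SM_r(x_N)S^{-1}T^{-1}=T^{-1}Q_r(1/y_N)M_r(x_N)SCT^{-1}.
\end{align*}
By \eqref{star} with $r$ and $s$ interchanged, \eqref{mid} is then $S(\bx,1/\by)/g(\bx)g(\by)$. This proves \eqref{braid}.

By \eqref{eig} and \eqref{easy}, Lemma \ref{comm} applies to $CS^2$. Thus $S^2=\sigma C$ for a scalar $\sigma$. Conjugating \eqref{braid} by $P$ gives $ST^{-1}S=TST$. Therefore
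$$\sigma CT^{-1}S=S(ST^{-1}S)=(STS)T=CT^{-1}S.$$
Since $S\neq0$, we have $\sigma=1$, and \eqref{braid} becomes $(ST)^3=1$.
\end{proof}

\section{Superconformal indices}\label{is}

\subsection{Circular quivers}

For $u,c\in\G$, we introduce the operators
$$\mathsf D_s(u,c)=\chi_cM_s(u),\qquad \mathsf N_s(u,c)=U_cQ_s(u)=S\,\mathsf D_r(u,c)S^{-1}.$$
They represent a fundamental and a bifundamental hypermultiplet. By Lemma \ref{est}, the product of one operator of each kind, in either order, has a small kernel. Hence any word with $l\geq1$ letters $\mathsf N_s$ and $l'\geq1$ letters $\mathsf D_s$ is compact. Written as an integral, its trace is the index of a circular $\mathcal N=4$ quiver with gauge group $U(N)^l$ and $l'$ flavours. Inserting $T^k$ adds a Chern--Simons term of level $k$.

By Proposition \ref{mod}, we may write
\begin{equation}\label{nab}
\nabla=STS^{-1}=S^{-1}TS=T^{-1}ST^{-1}.
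\end{equation}
Since $T$ commutes with the operators $\mathsf D$, the first expression shows that $\nabla$ commutes with the operators $\mathsf N$. The last one gives $\nabla\mathsf D_s\nabla^{-1}=T^{-1}\mathsf N_rT$. Conjugation by $S$ and by $\nabla$ thus yields the following result.

\begin{corollary}\label{circ}
The trace of a word as above is unchanged by the substitution
$$\mathsf D_s(u,c)\mapsto\mathsf N_r(u,c),\qquad \mathsf N_s(u,c)\mapsto\mathsf D_r(1/u,1/c),$$
and also by the substitution
$$\mathsf D_s(u,c)\mapsto T^{-1}\mathsf N_r(u,c)T,\qquad \mathsf N_s(u,c)\mapsto\mathsf N_s(u,c).$$
\end{corollary}

The first statement is the mirror symmetry of \cite{bh}, at the level of the index. The second identifies these indices with those of the level one Chern--Simons quivers of \cite{ik}.

\subsection{Level one}

We now return to \eqref{abjm} and \eqref{adhm}. The sum in \eqref{adhm} converges geometrically for $|t_j|<1$. In \eqref{abjm}, the integrand without the factors $z_i^{km_i}$ and $w_j^{-kn_j}$ is, by \eqref{exp}, uniformly bounded on a complex neighbourhood of the torus. Cauchy's estimates then give geometric convergence there too. Both indices are thus holomorphic in the $t_j^{1/2}$ on the unit polydisc, and it suffices to compare their Taylor series. We parametrize
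$$t_1=sa,\qquad t_2=r/b,\qquad t_3=s/a,\qquad t_4=rb,$$
and treat $a$ and $b$ as auxiliary variables of flux zero. Then \eqref{adhm} reads
\begin{equation}\label{tr1}
I_N^{\mathrm{ADHM}}=\Tr\big(\mathsf D_s(1,b)\,\mathsf N_s(1,a)\big).
\end{equation}

The double product in \eqref{abjm} is $H_s(a\bx/\by)H_r(b\by/\bx)$. By homogeneity, only terms with $\sum_im_i=\sum_jn_j$ contribute, so the Chern--Simons factor may be replaced by $g(\bx)^kg(\by)^{-k}$. Let $K_s=Q_s(1)$ if $\epsilon=0$ and $K_s=\Lambda_s(1)$ if $\epsilon=1$. By (ii), $B_k=K_r^\top T^kK_s$ is a compact operator on $V_N$, and
\begin{equation}\label{tr2}
I^{(k)}_{N,\epsilon}=\Tr\big(U_bB_kU_aT^{-k}\big).
\end{equation}

\begin{theorem}\label{t1}
For all $N$ and $0<|t_1|,\dots,|t_4|<1$, we have $I^{(1)}_{N,0}=I_N^{\mathrm{ADHM}}$.
\end{theorem}

\begin{proof}
As $U_a$ commutes with $Q_s(1)$, we have $U_bB_1U_a=\mathsf N_r(1,b)T\,\mathsf N_s(1,a)$. Thus \eqref{tr2} is the trace of $T^{-1}\mathsf N_r(1,b)T\,\mathsf N_s(1,a)$, which equals \eqref{tr1} by Corollary \ref{circ}.
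\end{proof}

\subsection{Maximal supersymmetry}

At level two, the hidden symmetry comes from squaring \eqref{nab}. This gives $\nabla^2=T^{-1}ST^{-2}ST^{-1}$, that is,
\begin{equation}\label{two}
\nabla^2=T^{-1}\nabla^{-2}T^{-1}C.
\end{equation}

\begin{theorem}\label{t2}
For all $N$, the indices $I^{(1)}_{N,0}$, $I^{(2)}_{N,0}$ and $I^{(2)}_{N,1}$ are symmetric functions of $t_1,t_2,t_3,t_4$.
\end{theorem}

\begin{proof}
The integrand in \eqref{abjm} is invariant under $t_1\leftrightarrow t_2$ and under $t_3\leftrightarrow t_4$. It is therefore enough to prove invariance under $t_1\leftrightarrow t_3$, which is the substitution $a\mapsto1/a$. For $k=1$ this follows from Theorem \ref{t1}, since \eqref{adhm} visibly has that symmetry.

For $k=2$, put $Y_k=S^{-1}B_kS$. By \eqref{easy} and \eqref{tr2},
$$I^{(k)}_{N,\epsilon}(a,b)=\Tr\big(\chi_bY_k\chi_a\nabla^{-k}\big).$$
We claim that
\begin{equation}\label{ytwo}
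Y_2=T^{-1}Y_{-2}T^{-1}C.
\end{equation}
If $\epsilon=0$, then $Y_k=M_s(1)\nabla^kM_r(1)$ by \eqref{eig}. The outer factors commute with $T$ and $C$, so \eqref{ytwo} follows from \eqref{two}. If $\epsilon=1$, then \eqref{rec} and (ii) show that, for $k\neq0$, the operator $\nabla^k=CST^kS$ in rank $N+1$ has a kernel, and that
$$Y_k(\bx,\by)=\frac{\omega_s(\bx)\,\omega_r(\by)}{\omega_s(\bx,1)\,\omega_r(\by,1)}\,\nabla^k\big((\bx,1),(\by,1)\big).$$
The prefactor is invariant under $\by\mapsto1/\by$, and $g(1)=1$. Thus \eqref{ytwo} follows from \eqref{two} in rank $N+1$.

By \eqref{two}, we also have $\nabla^{-2}=CT\nabla^2T$. Since $C\chi_aC=\chi_{1/a}$,
\begin{align*}
I^{(2)}_{N,\epsilon}(a,b)&=\Tr\big(\chi_bT^{-1}Y_{-2}T^{-1}C\chi_aCT\nabla^2T\big)\\
&=\Tr\big(\chi_bY_{-2}\chi_{1/a}\nabla^2\big)=I^{(-2)}_{N,\epsilon}(1/a,b).
\end{align*}
Finally, reversing all fluxes in \eqref{abjm} shows that $I^{(-2)}_{N,\epsilon}=I^{(2)}_{N,\epsilon}$.
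\end{proof}

The restriction on the level cannot be removed. For $k\geq3$ and $N\geq1$, the terms of \eqref{abjm} with non-zero flux have degree at least three in the $t_j$. The quadratic part of the index is then $(t_1+t_2)(t_3+t_4)$, which is not symmetric.

\end{document}
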